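\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large {\bf OPTIMAL CLONING FROM MANY COPIES\\ AND NO SIGNALING}}

\vspace{1.3cm}
ABSTRACT

For asymmetric $K \rightarrow N$ cloning of $d$-level systems, no signaling is proved to give exactly the quantum limits on all single and joint fidelities when $d > K(N-K)$, and to permit a machine whose global fidelity exceeds the quantum limit when $d < (K-1)(N-K)$.
\end{center}

\vspace{2.5cm}
\noindent PACS NO. 03.67.-a, 03.65.Ud

\newpage

No quantum operation copies an unknown state exactly \cite{wz}. Bu\v{z}ek and Hillery \cite{bh} found a universal machine that makes two approximate copies of a qubit. For $K$ inputs and $N$ equal clones in dimension $d$, Werner \cite{werner} found the machine with the largest global fidelity, and Keyl and Werner \cite{kw} showed that it also has the largest single-clone fidelity. Clones of unequal quality were introduced in \cite{cerf,bhb}. Their optimal trade-off is known explicitly for $1 \rightarrow N$ and $K \rightarrow K+1$ cloning \cite{krk,kay,npr}, and Kay \cite{kay} has reduced the general $K \rightarrow N$ problem, including joint fidelities of groups of clones, to a system of quadratic constraints. All these works optimize over completely positive maps.

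Gisin \cite{gisin} noticed that the symmetric $1 \rightarrow 2$ qubit bound already follows if the outputs are density matrices and the machine cannot be used to signal. Ghosh, Kar and Roy \cite{gkr} obtained the asymmetric $1 \rightarrow 2$ qubit trade-off from the same two assumptions. Arguments of this kind have since been given for symmetric $1 \rightarrow N$ qubit cloning \cite{simon,gedik}, for real states \cite{navez} and for phase-covariant cloning \cite{ssd}. Here we treat universal cloning with any number of inputs, any number of clones and any asymmetry. We prove that the two assumptions give exactly the quantum trade-off, for all single and joint fidelities at once, whenever $d > K(N-K)$. The result of \cite{gkr} is the smallest case, $K=1$, $N=d=2$. We also prove that the conclusion is false whenever $d < (K-1)(N-K)$, so the two thresholds differ only by the factor $1-1/K$. Finally, for $N=K+1$ we remove the condition on $d$ by asking for positivity on one more kind of input. We know of no earlier no signaling derivation of an asymmetric universal trade-off with more than one input copy.

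Let $d \ge 2$, $K \ge 1$ and $r = N-K \ge 1$. Write $\psi = \ket{\psi}\bra{\psi}$ for a pure state on $\mathbb{C}^d$. A {\it machine} assigns to each input $\psi^{\otimes K}$ a density matrix $\rho(\psi)$ of $N$ clones, labelled by $[N] = \{1,\dots,N\}$. We take it to be universal,
\begin{equation}\label{universal}
\rho(U\psi U^\dagger) = U^{\otimes N} \rho(\psi)\, U^{\dagger \otimes N} \quad \text{for all unitary } U .
\end{equation}
For fidelities averaged over $\psi$ this is no restriction, since any machine can be averaged over $U$. Two ensembles of inputs with the same density matrix can be prepared from a distance by two measurements on one entangled state \cite{hjw}. The no signaling condition is therefore that, for all probability distributions $p$ and $p'$,
\begin{equation}\label{ns}
\sum_i p_i\, \psi_i^{\otimes K} = \sum_j p'_j\, \phi_j^{\otimes K}
\quad \Longrightarrow \quad
\sum_i p_i\, \rho(\psi_i) = \sum_j p'_j\, \rho(\phi_j).
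\end{equation}
The operators $\psi^{\otimes K}$ span all operators on the symmetric subspace. In a real linear relation among them the coefficients sum to zero, so the relation can be written as an equality of two ensembles. Hence (\ref{ns}) says precisely that $\rho(\psi) = \Lambda(\psi^{\otimes K})$ for a linear map $\Lambda$ (compare \cite{bdms}). In particular, (\ref{ns}) holds if $\rho(\psi)$ is a polynomial of degree at most $K$ in the entries of $\psi$. The machine is {\it quantum} if $\Lambda$ is completely positive. Complete positivity would follow if one also required a valid joint state of the clones and a distant system \cite{sbg}. As in \cite{gisin,gkr}, we do not require this. We assume only that $\Lambda$ is positive on the inputs $\psi^{\otimes K}$.

Suppose that each clone is tested with the projector $\psi$. For $T \subseteq [N]$, let $\psi_T$ act as $\psi$ on each clone in $T$ and as $I$ on the others. Let $P_T$ act as $\psi$ on each clone in $T$ and as $I-\psi$ on the others. Then $\Tr \rho P_T$ is the probability that exactly the clones in $T$ pass. We call the range of $\sum_{|T|=n} P_T$ {\it level} $n$. To a real function $f$ on subsets of $[N]$ we attach the score
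\begin{equation}\label{score}
\langle f \rangle = \sum_T f(T) \Tr \rho P_T ,
\end{equation}
and we write $\lambda(f)$ for the largest score of a quantum machine. We always take $f$ to be increasing, {\it i.e.}, $f(T) \le f(T')$ for $T \subsetneq T'$, and call it strictly increasing if all these inequalities are strict. The joint fidelity of a group $S$ of clones is $F_S = \Tr \rho\, \psi_S$. Every sum $\sum_S w_S F_S$ with $w_S \ge 0$ is a score, with $f(T) = \sum_{S \subseteq T} w_S$. Our first aim is to prove that every no signaling machine has $\langle f \rangle \le \lambda(f)$, assuming
\begin{equation}\label{dim}
d \ge Kr+1 .
\end{equation}
Note that (\ref{dim}) implies $d \ge N$. We shall write $\rho$ as an alternating sum of quantum machines and then control the negative terms. The value of $\lambda(f)$ will not be needed.

We begin with the quantum machines that enter this sum. For $0 \le t \le N$, let $\mathcal{A}_t$ consist of the formal complex combinations of bijections $\sigma : B \to A$, where $A, B \subseteq [N]$ have $N-t$ elements. The product $\tau\sigma$ is the composition if the range of $\sigma$ is the domain of $\tau$, and is zero otherwise. The adjoint is $\sigma^* = \sigma^{-1}$. We call $X \in \mathcal{A}_t$ positive if it is a sum of terms $Y^*Y$. Since $\tau^*\sigma = 0$ when the ranges differ, we may assume that the bijections in each such $Y$ have a common range. Let $U_\sigma$ permute the clones according to any permutation of $[N]$ that extends $\sigma$. Define, and extend linearly,
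\begin{equation}\label{D}
D(\sigma) = \psi_{A^c} U_\sigma = U_\sigma \psi_{B^c}, \qquad
D^\perp(\sigma) = P_{A^c} U_\sigma = U_\sigma P_{B^c} .
\end{equation}
These operators do not depend on the extension chosen, and $D^\perp$ is a $*$-representation of $\mathcal{A}_t$ on level $t$. Let $\partial_m \sigma \in \mathcal{A}_{t+m}$ be the sum of the restrictions of $\sigma$ obtained by deleting $m$ points from its domain. Since $\psi_{A^c} = \sum_{S \subseteq A} P_{A^c \cup S}$ and $\partial_{m-j}\partial_j = \binom{m}{j}\partial_m$, we have
\begin{equation}\label{cut}
D(\partial_j X) = \sum_{m \ge j} \binom{m}{j} D^\perp(\partial_m X), \qquad j \ge 0 .
\end{equation}
The passage between $D$ and $D^\perp$ is the standard change of basis in the algebra of partial bijections \cite{solomon,steinberg}.

Positive elements have two properties that we need. First, $\partial_m$ preserves positivity. Indeed, if $Y$ has range $A$, then $\partial_m(Y^*Y) = \sum_S (Y^{(S)})^* Y^{(S)}$, where $S$ runs over the $m$-element subsets of $A$, and $Y^{(S)}$ is obtained by deleting $S$ from the range of every bijection in $Y$. Second, if $Y = \sum_\sigma y_\sigma \sigma$ has range $A$, then
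\begin{equation}\label{cp}
D(Y^*Y) = D(Y)^\dagger D(Y) = V^\dagger \psi_{A^c} V, \qquad V = \sum_\sigma y_\sigma U_\sigma .
\end{equation}
This is a completely positive function of $\psi^{\otimes t}$. It obeys (\ref{universal}), so its trace does not depend on $\psi$. Thus, for $t \le K$ and positive $X \in \mathcal{A}_t$, the operator $D(X)$ is a non-negative multiple of the output of a quantum machine.

Now let $\rho$ be any no signaling machine. By (\ref{universal}), $\sqrt{\rho(\psi)}$ commutes with $U^{\otimes N}$ whenever $U$ commutes with $\psi$. So it preserves each level. By Schur--Weyl duality on the orthogonal complement of $\ket{\psi}$, its block on level $t$ lies in $D^\perp(\mathcal{A}_t)$. Hence the block of $\rho(\psi)$ on level $t$ is $D^\perp(X_t)$ for some positive $X_t \in \mathcal{A}_t$, and by (\ref{universal}) the same $X_t$ serves for all $\psi$. We claim that
\begin{equation}\label{expansion}
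\rho = \sum_{t=0}^{K} \sum_{j=0}^{K-t} (-1)^j D(\partial_j X_t)
= \sum_{t=0}^{K} \sum_{m=0}^{N-t} g_{K-t}(m)\, D^\perp(\partial_m X_t),
\end{equation}
where
\begin{equation}\label{g}
g_l(m) = \sum_{j=0}^{l} (-1)^j \binom{m}{j} =
\begin{cases} 1, & m = 0, \\ (-1)^l \binom{m-1}{l}, & m \ge 1. \end{cases}
\end{equation}
The two sums in (\ref{expansion}) agree by (\ref{cut}). Let $\Delta(\psi)$ be $\rho(\psi)$ minus their common value. It is linear in $\psi^{\otimes K}$ and obeys (\ref{universal}). It vanishes on the levels $0,\dots,K$, because $g_l(m) = 0$ for $1 \le m \le l$.

To see that $\Delta$ also vanishes on a level $n > K$, choose an orthonormal basis $\ket{1} = \ket{\psi}, \ket{2}, \dots, \ket{d}$, and let $\ket{x}, \ket{y}$ be product basis vectors in that level. Invariance under diagonal unitaries gives $\bra{x}\Delta(\psi)\ket{y} = 0$ unless the word $y$ is a rearrangement of $x$. In that case some letter $v \ne 1$ occurs in neither word, since $N-n \le r-1 \le d-2$. Put $\ket{\psi_\alpha} = \cos\alpha \ket{1} + \sin\alpha \ket{v}$. Applying (\ref{universal}) to the rotation in the plane of $\ket{1}$ and $\ket{v}$, we find
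\begin{equation}\label{rotation}
\bra{x}\Delta(\psi_\alpha)\ket{y} = \sum_{j=K+1}^{n} \Delta_j \cos^{2j}\!\alpha\, \sin^{2(n-j)}\!\alpha ,
\end{equation}
where the constant $\Delta_j$ comes from level $j$ of $\Delta(\psi)$. By linearity in $\psi_\alpha^{\otimes K}$, the left side is $\sin^{2K}\!\alpha$ times a polynomial of degree at most $2K$ in $\cot\alpha$. The right side has a zero of order at least $2K+2$ at $\alpha = \pi/2$. So both sides vanish identically, and $\alpha = 0$ gives $\bra{x}\Delta(\psi)\ket{y} = 0$. This proves (\ref{expansion}).

Next put $c(T) = \lambda(f) - f(T)$ and $\hat{C} = \sum_T c(T) P_T$. The function $c$ is decreasing. It is non-negative for $|T| \le K$, because a quantum machine can send perfect copies to all the clones in $T$. By the definition of $\lambda(f)$ and by (\ref{cp}),
\begin{equation}\label{quantum}
\Tr \hat{C} D(X) \ge 0 \quad \text{for positive } X \in \mathcal{A}_K .
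\end{equation}
Equation (\ref{expansion}) gives
\begin{equation}\label{Gamma}
\lambda(f) - \langle f \rangle = \sum_{t=0}^{K} \Gamma_t, \qquad
\Gamma_t = \sum_m g_{K-t}(m) \Tr \hat{C} D^\perp(\partial_m X_t).
\end{equation}
The last term is $\Gamma_K = \Tr \hat{C} D(X_K) \ge 0$. To treat the others, fix $t < K$ and write
\[
l = K-t, \qquad e = N-t = r+l, \qquad C_m = \Tr \hat{C} D^\perp(\partial_m X_t).
\]
Let $\epsilon = 0$ if $l$ is odd and $\epsilon = 1$ if $l$ is even, so that $k = l-\epsilon$ is odd. Set
\begin{equation}\label{G}
u(m) = 1 - \frac{\epsilon m}{e}, \qquad G(m) = u(m)\, g_k(m).
\end{equation}
Then $G(0) = 1$ and $G(m) \le 0$ for $1 \le m \le e$. For odd $l$ we have $g_l = G$. For even $l$, the identities $g_l(m) = g_{l-1}(m) + \binom{m}{l}$ and $m\, g_{l-1}(m) = -l\binom{m}{l}$ give $g_l(m) = G(m) + \frac{r}{e}\binom{m}{l}$. Moreover, $\sum_m \binom{m}{l} C_m = \Tr \hat{C} D(\partial_l X_t) \ge 0$ by (\ref{cut}) and (\ref{quantum}). In both cases, therefore,
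\begin{equation}\label{GammaG}
\Gamma_t \ge \sum_{m=0}^{e} G(m)\, C_m .
\end{equation}

It remains to bound $C_m$ from above for $m \ge 1$. For $|T| = t$, let $X_t^T$ be the part of $X_t$ made of permutations of $T^c$. For $|T'| = t+m$ we have
\begin{equation}\label{cs}
0 \le \Tr P_{T'} D(X_t) \le \binom{t+m}{m} \sum_{T \subseteq T',\ |T| = t} \Tr P_{T'} D(X_t^T).
\end{equation}
It suffices to check this for one term $Y^*Y$. Split $Y = \sum_T Y_T$, where $Y_T$ has domain $T^c$; then $(Y^*Y)^T = Y_T^* Y_T$. In the Hilbert--Schmidt norm, $\Tr P_{T'} D(Y^*Y) = \| \sum_T D(Y_T) P_{T'} \|^2$. By (\ref{D}), only the $\binom{t+m}{m}$ sets $T \subseteq T'$ contribute, and the Cauchy--Schwarz inequality gives (\ref{cs}).

We can write $D(X_t^T) = \psi^{\otimes t} \otimes \Omega_T$, where $\Omega_T \ge 0$ acts on the $e$ clones outside $T$. Being a combination of permutation operators, $\Omega_T$ commutes with every $U^{\otimes e}$. Let $q_m^T$ be the weight that $\Omega_T$ gives to the event that exactly $m$ of these $e$ clones pass. Choose $\delta \in [0,1]$ such that
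\[
\max\{c(T'), 0\} \le (1-\delta)\, c(T) \quad \text{whenever } T \subsetneq T' \text{ and } |T| < K .
\]
The value $\delta = 0$ is always allowed. If $f$ is strictly increasing, then $c(T) > 0$ for $|T| < K$, and we can take $\delta > 0$. Since $C_m = \sum_{|T'| = t+m} c(T') \Tr P_{T'} D(X_t)$, we obtain $C_0 = \sum_T c(T) q_0^T$ and, from (\ref{cs}),
\[
C_m \le (1-\delta) \binom{t+m}{m} \sum_{|T|=t} c(T)\, q_m^T \qquad (m \ge 1).
\]
Inserting this in (\ref{GammaG}) gives
\begin{equation}\label{reduction}
\Gamma_t \ge \delta\, C_0 + (1-\delta) \sum_{|T| = t} c(T) \sum_m G(m) \binom{t+m}{m} q_m^T .
\end{equation}

The inner sum in (\ref{reduction}) no longer involves $f$, and we now show that it is non-negative. Let $\Omega$ be any density matrix of $e$ systems that commutes with every $U^{\otimes e}$. Let $m$ be the number of systems that pass the test, with distribution $q_m$ and expectation $\E$. We must prove
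\begin{equation}\label{key}
J := \E \left[ G(m) \binom{t+m}{m} \right] \ge 0 .
\end{equation}
Write $(a)_j = a(a+1)\cdots(a+j-1)$. The average of $\psi^{\otimes j}$ over $\psi$ is $j!/(d)_j$ times the projector on the symmetric subspace. Hence
\begin{equation}\label{moments}
\E \binom{m}{j} = \theta_j \binom{e}{j} \frac{j!}{(d)_j}, \qquad 1 = \theta_0 = \theta_1 \ge \theta_2 \ge \dots \ge \theta_e \ge 0,
\end{equation}
where $\theta_j$ is the probability that $j$ randomly chosen systems are found in their symmetric subspace. Put $K' = K-\epsilon = t+k$ and $e' = e-\epsilon = r+k$. Since $u(m) \le u(j)$ for $m \ge j$, and $u(j)\binom{e}{j} = \binom{e'}{j}$, equations (\ref{dim}) and (\ref{moments}) give
\begin{equation}\label{mu}
d \ge K'r + 1 + \epsilon, \qquad \E\, u(m) = 1 - \frac{\epsilon}{d}, \qquad
\E \left[ u(m) \binom{m}{j} \right] \le \mu_j := \binom{e'}{j} \frac{j!}{(d)_j} .
\end{equation}

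Suppose first that $k = 1$, so that $K' = t+1$ and $e' = r+1$. Vandermonde's convolution gives
\[
(1-m)\binom{t+m}{m} = 1 - \sum_{j \ge 1} \left[ (t+1)\binom{t}{j-1} - \binom{t}{j} \right] \binom{m}{j},
\]
and each square bracket is non-negative. The Chu--Vandermonde sum gives
\[
Z := \sum_j \binom{t}{j} \mu_j = \frac{(d+e')_t}{(d)_t} \ge \frac{d+t}{d}, \qquad
\sum_j \binom{t}{j-1} \mu_j = \frac{e' Z}{d+t} .
\]
Using (\ref{mu}), we conclude that
\[
J \ge Z \left( 1 - \frac{(t+1)e'}{d+t} \right) - \frac{\epsilon}{d}
= Z\, \frac{d - K'r - 1}{d+t} - \frac{\epsilon}{d}
\ge \frac{d - K'r - 1 - \epsilon}{d} \ge 0 .
\]

Suppose next that $t = 0$. Then $e = N \le d$, so the numbers (\ref{moments}) do not increase with $j$. As $G \ge g_k$, we get $J \ge \sum_{j=0}^{k} (-1)^j\, \E\binom{m}{j} \ge 0$.

Suppose finally that $k \ge 3$ and $t \ge 1$. We have $q_0 \ge 1 - \E\, m = 1 - e/d$, and $u(m) q_m \le \mu_m$ by (\ref{mu}). Therefore
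\[
J \ge \frac{d-e}{d} - \sum_{m=k+1}^{e'} b_m, \qquad b_m = \binom{m-1}{k} \binom{t+m}{m} \mu_m .
\]
Since $d - e \ge K'r + 1 - e' = rt + (r-1)(k-1)$, it is enough to show that
\begin{equation}\label{tail}
d \sum_m b_m \le rt + 2(r-1).
\end{equation}
The first term on the left is
\[
d\, b_{k+1} = (t+1) \binom{r+k}{k+1} \frac{(t+2)_k}{(d+1)_k} .
\]
For $r = 1$ it is the only term. As $d \ge t+4$, it is at most $(t+1)(t+2)/(t+5) \le t$, which is (\ref{tail}). For $r \ge 2$ we use $(t+2)_k = (K'+1)K'(K'-1)\cdots \le K'^{\,k}$ and $(d+1)_k \ge (K'r)^k$. The quantity $\binom{r+k}{k+1} r^{-k}$ does not increase with $k$, so
\[
d\, b_{k+1} \le (t+1) \binom{r+3}{4} r^{-3} .
\]
For $m = k+1+i < e'$ we have, since $K' \ge 3$,
\[
\frac{b_{m+1}}{b_m} = \frac{m}{m+1} \cdot \frac{K'+2+i}{i+1} \cdot \frac{r-1-i}{d+m}
\le \frac{i+5}{i+1}\, z, \qquad z = \frac{r-1}{3r} .
\]
Hence $\sum_m b_m \le b_{k+1} \sum_i \binom{i+4}{4} z^i = b_{k+1} (1-z)^{-5}$, and
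\[
d \sum_m b_m \le r(t+1)\, \frac{81\, r^2 (r+1)(r+2)(r+3)}{8\, (2r+1)^5} \le r(t+1).
\]
The last step is the inequality of arithmetic and geometric means for the five numbers $3r$, $3r$, $\frac32(r+1)$, $r+2$, $\frac34(r+3)$, whose sum is at most $5(2r+1)$. For $r \ge 2$ we have $r(t+1) \le rt + 2(r-1)$. This proves (\ref{tail}) and completes the proof of (\ref{key}).

By (\ref{reduction}) and (\ref{key}), $\Gamma_t \ge \delta\, C_0 = \delta \sum_{|T|=t} c(T) \Tr \rho P_T$ for each $t < K$. Summing in (\ref{Gamma}), we reach the main result: {\it if $d > K(N-K)$, then every no signaling machine satisfies, for every increasing $f$,}
\begin{equation}\label{main}
\lambda(f) - \langle f \rangle \ \ge\ \delta \sum_{|T| < K} c(T) \Tr \rho P_T \ \ge\ 0 .
\end{equation}
It follows that {\it for each no signaling machine there is a single quantum machine whose fidelities $F_S$ are all at least as large.} To see this, note that the vectors lying componentwise below some quantum vector $(F_S)$ form a closed convex set. A vector outside this set is separated from it by a functional $\sum_S w_S F_S$ with $w_S \ge 0$, which (\ref{main}) forbids. Inequality (\ref{main}) also identifies the optimal machines. If $f$ is strictly increasing and $\langle f \rangle = \lambda(f)$, then $\rho$ vanishes on all levels below $K$. We may then take $X_t = 0$ for $t < K$, and (\ref{expansion}) becomes $\rho = D(X_K)$. Thus {\it every universal no signaling machine that maximizes a strictly increasing score is completely positive.} This applies to every sum of the $N$ single-clone fidelities with positive weights.

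We now drop the assumption (\ref{dim}) and show that a condition of this size is necessary. Let $K \ge 2$, let $\Pi$ project on the symmetric subspace of the $N$ clones, and put $\hat{n} = \sum_i \psi_{\{i\}}$ and $\hat{m} = \hat{n} - K + 2$. Werner's machine is proportional to $\Pi (\psi^{\otimes K} \otimes I) \Pi$, and hence to $\Pi \binom{\hat{n}}{K}$. We compare it with a second machine:
\begin{equation}\label{two}
\rho_{\rm W} \propto \Pi \binom{\hat{n}}{K-2} \hat{m} (\hat{m}-1), \qquad
\rho_* \propto \Pi \binom{\hat{n}}{K-2} (\hat{m}-1)(\hat{m}-2).
\end{equation}
The operator $\rho_*$ is positive because $\hat{n}$ has non-negative integer eigenvalues. It obeys (\ref{universal}), so it can be normalized by a constant. It is a polynomial of degree at most $K$ in $\psi$, so it does not signal.

Level $n$ of the symmetric subspace has dimension $\binom{N-n+d-2}{d-2}$. Put $R = r+2$, $a = K-1$ and $s = K+d-2$. The common factor $\Pi \binom{\hat{n}}{K-2}$ in (\ref{two}) then gives $\hat{m}$ the beta-binomial distribution on $\{0, \dots, R\}$, with weights proportional to $\binom{m+K-2}{m} \binom{R-m+d-2}{d-2}$. Its factorial moments, {\it i.e.}, the means of $m(m-1)\cdots(m-j+1)$, are
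\[
M_j = R(R-1)\cdots(R-j+1)\, \frac{(a)_j}{(s)_j} .
\]
The global fidelity $F_{[N]}$ is the probability of $m = R$. Its value for $\rho_*$ divided by its value for $\rho_{\rm W}$ is therefore $r M_2 / [R (M_2 - 2M_1 + 2)]$. Substituting the moments gives
\[
r M_2 - R (M_2 - 2M_1 + 2) = \frac{2R(d-1)}{s(s+1)}\, (ra - d).
\]
For the single-clone fidelity we compare the means of $\hat{m}$. Put
\[
y_j = j + \frac{M_{j+1}}{M_j} = R + d - 1 - \frac{(d-1)(R+s)}{s+j}, \qquad j = 0, 1, 2 .
\]
The mean is $y_2$ for $\rho_{\rm W}$ and $M_3 / (M_2 - 2M_1 + 2)$ for $\rho_*$. The second is larger exactly when $y_0 (y_2 - y_1) > y_2 - y_0$. This reduces to $Ra > 2(s+1)$, {\it i.e.}, to $ra > 2d$. Among quantum machines, $\rho_{\rm W}$ maximizes both the global fidelity \cite{werner} and the mean single-clone fidelity \cite{kw}. Hence {\it the no signaling machine $\rho_*$ beats every quantum machine}
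\begin{equation}\label{fail}
\begin{array}{ll}
\text{\it in global fidelity} & \text{\it if } d < (K-1)(N-K), \\[2pt]
\text{\it in mean single-clone fidelity} & \text{\it if } 2d < (K-1)(N-K).
\end{array}
\end{equation}
For $2 \rightarrow 5$ qubit cloning, for instance, its global fidelity is $6/11$, against the quantum value $1/2$. For $2 \rightarrow 7$ its single-clone fidelity is $5/6$, against $23/28$. For qubits, a gap in single-clone fidelity is already implicit in the work of Fiur\'a\v{s}ek, Iblisdir, Massar and Cerf \cite{fimc}. They showed that replacing one input by the orthogonal state helps when $N$ is large, and for $K = 2$ exactly when $N > 6$. That replacement is linear in $\psi^{\otimes K}$, and their threshold for $K=2$ agrees with (\ref{fail}).

For $N = K+1$, a small extra assumption restores the quantum bound in every dimension. For a unit vector $\ket{\phi} \perp \ket{\psi}$, let $\ket{W}$ be the normalized symmetrization of $\ket{\phi} \ket{\psi}^{\otimes (K-1)}$. Assume that $\Lambda(\ket{W}\bra{W}) \ge 0$, as is the case if the machine returns a density matrix for every symmetric input. Let $\pi_0 = F_{[N]}$, and let $\pi_i$ be the probability that only clone $i$ fails. Let $\ket{v_i}$ have $\ket{\phi}$ at position $i$ and $\ket{\psi}$ at the other $N-1$ positions, and put $\ket{v} = \sum_i \ket{v_i}$. By (\ref{universal}), $\bra{v_i} \rho(\psi) \ket{v_i} = \pi_i/(d-1)$. Take $\ket{\psi'} = \cos\alpha \ket{\psi} + \zeta \sin\alpha \ket{\phi}$ with $|\zeta| = 1$, and average $\Tr \rho(\psi')\, \psi^{\otimes N}$ over $\zeta$. Expanding this average once by linearity and once by (\ref{universal}) gives
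\[
\pi_0 + K (w - \pi_0)\, \alpha^2 = \pi_0 + \big( \bra{v} \rho(\psi) \ket{v} - N \pi_0 \big)\, \alpha^2 + O(\alpha^4),
\]
where $w = \Tr \Lambda(\ket{W}\bra{W})\, \psi^{\otimes N} \ge 0$. So $\bra{v} \rho(\psi) \ket{v} = \pi_0 + Kw \ge \pi_0$, and the triangle inequality for the vectors $\sqrt{\rho}\, \ket{v_i}$ yields
\begin{equation}\label{triangle}
\Big( \sum_{i=1}^{N} \sqrt{\pi_i} \Big)^2 \ge (d-1)\, \pi_0 .
\end{equation}

Let $\eta_i \ge \pi_i$ be the probability that $i$ is the smallest label of a failing clone, so that $\sum_i \eta_i = 1 - \pi_0$. Consider the quantum machine proportional to $D(Y^*Y)$, with $Y = \sum_i \sqrt{\eta_i}\, \sigma_i$ and $\sigma_i : \{i\} \to \{1\}$. At most one of its clones fails, and clone $i$ does so with probability
\[
\frac{(d-1)\, \eta_i}{(d-1) \sum_j \eta_j + \big( \sum_j \sqrt{\eta_j} \big)^2} \le \eta_i ,
\]
by (\ref{triangle}). For increasing $f$, its score is thus at least $\pi_0 f([N]) + \sum_i \eta_i f([N] \setminus \{i\})$, which is at least the score of $\rho$. Hence {\it for $N = K+1$ and every $d$, no signaling together with positivity on the states $\ket{W}$ implies $\langle f \rangle \le \lambda(f)$ for all increasing $f$.} In particular, the single-clone fidelities $F_i$ obey $1 - F_i \ge \eta_i$, and so
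\begin{equation}\label{tradeoff}
\Big( \sum_i \sqrt{1 - F_i} \Big)^2 \ge (d-1) \Big( 1 - \sum_i (1 - F_i) \Big).
\end{equation}
Equality here is the optimal quantum trade-off of \cite{krk,kay}. For $K = 1$ the extra assumption holds automatically. With $d = 2$, $F_i = (1+s_i)/2$ and $s_1 + s_2 \ge 1$, relation (\ref{tradeoff}) then becomes $s_1^2 + s_2^2 + s_1 s_2 - s_1 - s_2 \le 0$, the bound of \cite{gkr}.

The assumptions from which Gisin \cite{gisin} and Ghosh, Kar and Roy \cite{gkr} derived the optimal $1 \rightarrow 2$ qubit machines therefore determine optimal asymmetric $K \rightarrow N$ cloning for $d > K(N-K)$, and fail to do so for $d < (K-1)(N-K)$. Taking $K$ large shows that $K(N-K)$ cannot be replaced by any smaller constant multiple of itself. We have not decided the dimensions between these two bounds, nor whether positivity on all inputs removes the condition on $d$ when $N \ge K+2$.

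\end{document}
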